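\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\def\H{{\mathbb H}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\e{{\bf e}}
\def\ee{{\mathfrak e}}
\def\Ell{{\rm Ell}}
\def\Aut{{\rm Aut}}
\def\Ext{{\rm Ext}}
\def\Stab{{\rm Stab}^\dagger}
\def\SL{{\rm SL}}
\def\Sp{{\rm Sp}}
\def\Im{{\rm Im}\,}
\def\pf{\noindent{\bf Proof:} }
\def\qed{\hfill$\Box$\medskip}

\theoremstyle{plain}
\newtheorem*{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Mathieu Moonshine and Supersingular K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in positive characteristic the Mathieu group $M_{23}$ acts on the derived category of a K3 surface and on symplectic varieties of type $K3^{[n]}$, and that the elliptic genera of these varieties produce Mathieu moonshine.

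In characteristic $23$ there is an $M_{23}$-fourfold whose elliptic genus is the reduction of the second quantized moonshine module. In characteristic $5$ there is an $M_{23}$-variety of dimension $22$ on which an element of order $23$ has the elliptic genus predicted by moonshine. Together they account for every conjugacy class of $M_{23}$.
\end{abstract}

\section{Introduction}

Mathieu moonshine attaches a sporadic group to the elliptic genus of a K3 surface, although no complex K3 surface has that much symmetry. We show that much of the missing symmetry is present in positive characteristic.

\subsection{Mathieu Moonshine}

The observation of Eguchi, Ooguri and Tachikawa~\cite{EOT} led to a weak Jacobi form
$$\phi_g(\tau,z)=\frac{e(g)}{12}\,\phi_{0,1}+f_g\,\phi_{-2,1}=\sum_{m,l}c_g(m,l)\,q^my^l$$
for each $g\in M_{24}$. Here $e(g)$ is the number of fixed points of $g$ on $24$ letters, $f_g$ is a modular form of weight $2$ listed in~\cite{CD}, $q=\e(\tau)$, $y=\e(z)$, $\e(x)=e^{2\pi ix}$, and $\phi_{-2,1}=y-2+y^{-1}+O(q)$. The associated McKay-Thompson series has a nonzero shadow exactly when $g$ is conjugate to an element of $M_{23}$.

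Gannon~\cite{G} proved that the $c_g(m,l)$ are virtual characters. Hence the functions $\Psi_n$ of second quantized moonshine~\cite{C},
\begin{equation}\label{second}
\sum_{n\geq0}\Psi_n(g)\,s^n=\exp\Bigl(\sum_{a,k\geq1}\sum_{m,l}\frac1k\,c_{g^k}(am,l)\,(s^aq^my^l)^k\Bigr),
\end{equation}
are the characters of graded virtual $M_{24}$-modules ${\cal H}^{[n]}$. The function $\Psi_n(1)$ is the elliptic genus of the Hilbert scheme $K3^{[n]}$~\cite{BL}.

Creutzig and H\"ohn~\cite{CH} showed that $\phi_g$ is the equivariant elliptic genus whenever $g$ is a symplectic automorphism of a K3 surface, and Song~\cite{So} realized the corresponding modules in the cohomology of the chiral de Rham complex. This covers Mukai's subgroups of $M_{23}$~\cite{Mu}, whose elements have order at most $8$. The classes of order $11$, $14$, $15$ and $23$ were left without a geometric meaning in~\cite{CH}. H\"ohn and Mason~\cite{HM} found the first three on manifolds of type $K3^{[2]}$ and compared their elliptic genera with $\Psi_2$.

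Over $\C$ one cannot reach the fourth. Symmetry groups of K3 sigma models~\cite{GHV} and of stability conditions~\cite{Hu} fix a sublattice of rank at least $4$ in the Leech lattice, whereas an element of order $23$ fixes one of rank $2$. In positive characteristic larger groups such as $M_{22}$ act on K3 surfaces~\cite{DK,Ko,OS,WZ}, but a symplectic automorphism of order $23$ still does not occur.

\subsection{The elliptic genus in positive characteristic}

Let $k=\overline{\F}_p$. We call a smooth projective $k$-variety $M$ with a nondegenerate $2$-form {\it of type\/} $K3^{[n]}$ if it has a smooth projective lift to characteristic zero which is deformation equivalent to $K3^{[n]}$. If a finite group $G$ acts on $M$, then
$$\Ell(M)=y^{-n}\chi\Bigl(M,\bigotimes_{m\geq1}\Lambda_{-yq^{m-1}}T^*\otimes\Lambda_{-y^{-1}q^m}T\otimes S_{q^m}(T^*\oplus T)\Bigr)$$
is a graded virtual $kG$-module. We write $\Ell(g;M)$ for its Brauer character at an element $g$ of order prime to $p$. It is given by the Lefschetz formula~\cite{Do}. An isolated fixed point with eigenvalues $\e(\pm u_1),\dots,\e(\pm u_n)$ contributes $\psi(u_1)\cdots\psi(u_n)$, where
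$$\psi(u)=\psi(u;\tau,z)=\frac{\vartheta_1(u+z;\tau)\,\vartheta_1(u-z;\tau)}{\vartheta_1(u;\tau)^2}.$$

\subsection{Results and Organization}

Let $X$ be the supersingular K3 surface of Artin invariant one over $k$, with $p\geq5$. In Section~\ref{actions} we prove (Theorems~\ref{conway} and~\ref{m23}):
\begin{introthm}
Every subgroup of the Conway group which fixes a rank two sublattice of the Leech lattice acts, for infinitely many $p$, on $D^b(X)$ fixing a stability condition. If $p$ does not split in $\Q(\sqrt{-23})$, then $M_{23}$ acts in this way, and it acts faithfully and symplectically on varieties of type $K3^{[n]}$ for infinitely many $n$.
\end{introthm}
In particular every element of $M_{24}$ is a derived symmetry of some K3 surface. The main result, proved in Section~\ref{moonshine}, is that these actions give moonshine (Theorems~\ref{fourfold} and~\ref{order23}):
\begin{introthm}
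{\rm 1.} In characteristic $23$ there is a fourfold $Y$ of type $K3^{[2]}$ with an action of $M_{23}$ such that $\Ell(Y)$ is the reduction modulo $23$ of the restriction of ${\cal H}^{[2]}$ to $M_{23}$.

{\rm 2.} In characteristic $5$ there are varieties $M$ of type $K3^{[n]}$ for $n=11$, $16$, $21$ with an action of $M_{23}$ such that $\Ell(g;M)=\Psi_n(g)$ for $g$ of order $23$.
\end{introthm}
The second part has no counterpart in characteristic zero and takes most of the work. We show that the fixed points are indexed by short vectors of an ideal lattice in $\Q(\e(1/23))$. The resulting sum of theta quotients is evaluated in Section~\ref{theta}, using cyclic covers of curves of genus two.

We do not obtain an action of $M_{24}$ itself. It cannot come from a K3 category in any characteristic; see Remark~\ref{limits}.

\section{Derived symmetries of supersingular K3 surfaces}\label{actions}

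The Mukai lattice $N=\Z\oplus{\rm NS}(X)\oplus\Z$ is even of signature $(2,22)$, and $N^*/N\cong(\Z/p)^2$. By Milgram's formula its discriminant form is anisotropic. By~\cite{Nik} these properties determine $N$, and $N$ splits off two hyperbolic planes. Let $\widetilde O^+(N)$ be the group of isometries which act trivially on $N^*/N$ and preserve the orientation of positive planes.

\subsection{Stability conditions}

Let ${\cal P}_0^+$ be the set of $Z\in N\otimes\C$ whose real and imaginary parts span a positive plane, oriented as for $\exp(iH)$ with $H$ ample, and which are orthogonal to no $(-2)$-vector. Let $U$ be the set of stability conditions over ${\cal P}_0^+$ for which all skyscraper sheaves are stable of one phase. It is connected, and $\Stab$ denotes the component containing it.

\begin{thm}[Bridgeland {\cite[\S\S8--13]{Br}}]\label{bridgeland}
The central charge $\Stab\to{\cal P}_0^+$ is a covering. The autoequivalences which preserve $\Stab$ and act trivially on $N$ are transitive on its fibres. Every point of $\Stab$ can be moved into $\overline U$ by an autoequivalence preserving $\Stab$ and the class $(0,0,1)$.
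\end{thm}

The paper~\cite{Br} works over $\C$. Besides Riemann-Roch, Serre duality and the Hodge index theorem, the proofs of these statements use the boundedness of semistable sheaves and the existence of semistable sheaves with given Mukai vector of positive rank and square $\geq-2$. Over $k$ the first is proved in~\cite{La}, and the second follows by lifting $X$ and specializing. So the proofs apply over $k$; compare~\cite{MYY}.

For $\sigma\in\Stab$ let $\Aut(X,\sigma)$ be the group of autoequivalences which fix $\sigma$ and act trivially on $N^*/N$. The next statement adapts~\cite[Prop.~1.4]{Hu}.

\begin{prop}\label{lift}
Every element of $\widetilde O^+(N)$ is induced by an autoequivalence preserving $\Stab$. If $\sigma$ has central charge $Z$, then $\Aut(X,\sigma)$ maps isomorphically onto the stabilizer of $Z$ in $\widetilde O^+(N)$.
\end{prop}

\pf By~\cite[Prop.~3.4]{GHS}, $\widetilde O^+(N)$ is generated by the maps $\exp(D)$, $D\in{\rm NS}(X)$, and the reflection in $(1,0,1)$. The former come from line bundles, which preserve $U$. The latter comes from the spherical twist at ${\cal O}_X$, which takes points to shifted ideal sheaves. These are all stable near the large volume limit, so the inverse twist maps a point of $U$ into $U$ and preserves $\Stab$.

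Thus an isometry fixing $Z$ lifts to an autoequivalence, and Theorem~\ref{bridgeland} lets us correct the lift so that it fixes $\sigma$. An element of $\Aut(X,\sigma)$ acting trivially on $N$ is a deck transformation with a fixed point. It therefore fixes $U$ pointwise and permutes the skyscraper sheaves. So it is an automorphism of $X$ followed by a line bundle twist. The line bundle is trivial, and the automorphism acts trivially on ${\rm NS}(X)$, hence on crystalline cohomology. It is the identity by~\cite[Cor.~2.5]{Og}. \qed

Let $\Lambda$ be the Leech lattice and ${\rm Co}_0$ its isometry group.

\begin{thm}\label{conway}
Let $G\subset{\rm Co}_0$ fix pointwise a primitive sublattice $\Pi\subset\Lambda$ of rank two and determinant $d$. If $p\equiv-1\pmod{4d}$, then $G\subset\Aut(X,\sigma)$ for some $\sigma$. Conversely, a subgroup of $\Aut(X,\sigma)$ of order prime to $p$ is isomorphic to such a group $G$.
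\end{thm}

\pf Let $x_\Pi\in\Pi^*$ be the projection of $x\in\Lambda$. The form $(p+1)(x_\Pi,y_\Pi)-(x,y)$ on $\Lambda$ is even of signature $(2,22)$ with discriminant group $\Pi/p\Pi$. This lattice is therefore $N$, and $G\subset\widetilde O^+(N)$. Let $Z$ span $\Pi\otimes\R$. Since $\Lambda$ has no roots, $Z\in{\cal P}_0^+$ for the right orientation, and Proposition~\ref{lift} applies.

Conversely, the coinvariant lattice $N_G$ is negative definite of rank at most $22$ and has no roots. It is unimodular at $p$, because $p\nmid|G|$ and $G$ acts trivially on $N^*/N$. Hence $G$ acts trivially on $N_G^*/N_G$, and this group has at most $24-{\rm rk}\,N_G$ generators. The argument of~\cite{GHV}, as presented in~\cite[\S2.2]{Hu}, derives from these properties an embedding $G\subset{\rm Co}_0$ with $\Lambda_G\cong N_G(-1)$. \qed

The theorem applies to all intransitive subgroups of $M_{24}$, and so to all cyclic subgroups.

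\subsection{Moduli spaces}

The following reduction to vector bundles is modelled on~\cite{BM,MYY}.

\begin{lem}\label{moduli}
Let $v\in N$ be primitive with $v^2=2n-2>0$, and assume that all $\sigma$-semistable objects of class $v$ are stable. Then an autoequivalence identifies their moduli space $M_\sigma(v)$ with a moduli space of sheaves on $X$ for which all slope semistable sheaves are slope stable bundles. It is of type $K3^{[n]}$.
\end{lem}

\pf Choose a prime $\ell\neq p$ with $\ell\equiv-1\pmod{4(n-1)}$. The real hyperplane $\{w: Z(w)\in\R Z(v)\}$ has signature $(1,22)$. By weak approximation there is a primitive isotropic $u\in N$, with direction arbitrarily close to this hyperplane, such that $\ell\mid(u,v)$. On $N_0=N\cap(\Q u+\Q v)$ the values of $w^2/2$ are congruent to $(n-1)a^2$ modulo $\ell$. So $N_0$ contains no $(-2)$-vector.

Walls are locally finite. We may therefore move $\sigma$ slightly, without changing $M_\sigma(v)$, until $Z(u)\in\R Z(v)$. For a very general such $\sigma$, the stable factors of a semistable object of class $u$ have classes in $N_0$. Their squares and mutual products are then nonnegative, and $u^2=0$ forces the object to be stable. This remains true for a nearby $\sigma$ on the same hypersurface for which the hyperplane above is rational.

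The discriminant form is anisotropic, so $u$ has divisibility one. By Eichler's criterion, Proposition~\ref{lift} and Theorem~\ref{bridgeland} we may assume $u=(0,0,1)$ and $\sigma\in\overline U$. Then $\sigma\in U$, and we can normalize $Z=\exp(\beta+iH)$ with $H$ proportional to an integral ample class. The stable objects of phase one are points and shifts of $\mu_H$-stable bundles of slope $\beta\cdot H$, and the shift of any $\mu_H$-semistable sheaf of that slope is semistable of phase one~\cite[\S10]{Br}. This gives the first claim.

The surface $X$ lifts to characteristic zero together with $H$ and $c_1(v)$~\cite[Prop.~A.1]{LO}. The relative moduli space is projective~\cite{La}. It is smooth, because the trace $\Ext^2(E,E)\to H^2({\cal O}_X)$ is an isomorphism and takes the obstruction of $E$ to that of $\det E$. Its generic fibre is of type $K3^{[n]}$~\cite{Y}, and Serre duality gives the $2$-form. \qed

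\begin{lem}\label{trace}
In this situation let $g\in\Aut(X,\sigma)$ fix $v$ and the central charge, and let $\det(g|N)=1$. Then $H^2(M_\sigma(v),\Q_\ell)\cong v^\perp\otimes\Q_\ell$ equivariantly, and the trace of $g$ on $H^*(M_\sigma(v),\Q_\ell)$ is the coefficient of $s^n$ in $\prod_{m\geq1}\det(1-s^mg\,|\,N)^{-1}$.
\end{lem}

\pf We use the lift above and Markman's theorem~\cite{Ma1} in the form~\cite[\S2.2]{Ob}. For two smooth projective moduli spaces of stable sheaves on complex K3 surfaces, any isometry of the complexified Mukai lattices matching the Mukai vectors induces a unique graded isometric isomorphism of cohomology rings which matches the normalized Mukai vectors of the (quasi-)universal families. An autoequivalence preserves this normalized class, so $g$ acts by Markman's operator.

The element $g$ fixes a positive plane containing $v$. Choose an isometry with the Mukai lattice of a complex K3 surface $S$ which takes $v$ to $(1,0,1-n)$ and this plane to $H^0\oplus H^4$. Then $g$ becomes an element of ${\rm SO}(H^2(S,\C))$ acting on $H^*(S^{[n]})$. This action is the natural one on the Fock space of $H^*(S)$, as is true on the Zariski dense subgroup of monodromies of $S$. The formula follows. \qed

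\begin{thm}\label{m23}
Let $p=23$ or $\bigl(\frac p{23}\bigr)=-1$. Let $b$ be a positive definite integral binary quadratic form of discriminant $-23$, and let $v\in\Z^2$ be primitive with $23\nmid b(v)$. Put $n=1+b(v)$ if $p=23$ and $n=1+p\,b(v)$ otherwise. Then $M_{23}\subset\Aut(X,\sigma)$ for some $\sigma$ depending only on $b$, and $M_{23}$ acts faithfully and symplectically on the variety $M_\sigma(v)$ of type $K3^{[n]}$. On $N\otimes\Q$ it acts by the permutation representation.
\end{thm}

\pf The group $G=M_{23}$ fixes the sublattice of $\Lambda$ spanned by $8^{-1/2}(-3,1^{23})$ and $8^{-1/2}(5,1^{23})$, which has determinant $23$. Its complement $\Lambda_G$ has rank $22$, determinant $23$ and no roots. Let $B$ be the even lattice with quadratic form $b$. By Milgram's formula, the nonzero values of $(x,x)/2$ modulo $1$ are of the form $a/23$, with $a$ a square modulo $23$ on $B^*$ and a nonsquare on $\Lambda_G^*$.

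For $p=23$ take $B\oplus\Lambda_G(-1)$. For $\bigl(\frac p{23}\bigr)=-1$ take an even overlattice of index $23$ of $B(p)\oplus\Lambda_G(-1)$, which exists by the previous sentence. In both cases we get $N$, with $G\subset\widetilde O^+(N)$. Choose $Z$ spanning $B\otimes\R$ and apply Proposition~\ref{lift}.

The projection of $N$ to $B\otimes\Q$ lies in $B^*$, and $v$ is primitive in $B^*$. So no class has central charge $tZ(v)$ with $0<t<1$, and Lemma~\ref{moduli} applies. The action is faithful by Lemma~\ref{trace}. An autoequivalence multiplies the Serre duality pairing by a scalar, and this character is trivial on the perfect group $G$. \qed

\section{A theta function identity of level $23$}\label{theta}

In this section $g\in M_{23}$ has order $23$, $\eta_g(\tau)=\eta(\tau)\eta(23\tau)$, and $P(n)$ is the number of partitions of $n$.

Let $L$ be an even positive definite lattice of rank $22$ and determinant $23$, without roots, and with an isometry $\zeta$ of order $23$. Put $Q(x)=(x,x)/2$. Then $(1-\zeta)L^*=L$, so
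\begin{equation}\label{noroots}
m_j(x):=Q(x-\zeta^jx)-2\geq0\qquad\hbox{for }0\neq x\in L^*,\ 23\nmid j.
\end{equation}
Summing over $j$ gives $Q(x)\geq22/23$. For $0\leq n\leq22$ with $\bigl(\frac{n-1}{23}\bigr)=-1$ there is a class $\gamma_n\in L^*/L$, unique up to sign, with $Q(\gamma_n)\equiv(n-1)/23$. Put
$$S_n=\{x\in L+\gamma_n\mid Q(x)=1+(n-1)/23\}.$$

\begin{thm}\label{identity}
For these $n$ one has $|S_n|=23\,P(n)$ and
$$T_n:=\frac1{23}\sum_{x\in S_n}\prod_{j=1}^{11}\psi(j/23)^{m_j(x)}=\Psi_n(g).$$
\end{thm}

We shall find the two sides in two Siegel modular forms with the same poles. The idea that Prym theta series combine to such products comes from the string theory of CHL models~\cite{DG,BCP}, where the orders $2$, $3$, $5$ and $7$ occur.

\subsection{The theta series of $L$}

Let $\theta_L=\sum_\gamma\theta_{L+\gamma}\,\ee_\gamma$, and let $\rho$ be the Weil representation, so that $\theta_L|_{11}M=\rho(M)\theta_L$. It factors through $\SL_2(\F_{23})$. The vector $u=\sum_\gamma\ee_\gamma$ satisfies $\rho(S)\ee_0=i\,23^{-1/2}u$, and $\rho(M)u=\bigl(\frac d{23}\bigr)u$ for $M=\bigl({a\,b\atop c\,d}\bigr)\in\Gamma^0(23)$. As representatives of $\Gamma^0(23)\backslash\SL_2(\Z)$ we take $S$ and $T^0,\dots,T^{22}$. For the Leech lattice the next formula is due to Niemann~\cite{Nie}.

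\begin{lem}\label{niemann}
Write $1/\eta_g=\sum_{m\geq-1}c(m)q^m$. Then
$$\frac{\theta_L}{\Delta}=\sum_{M}\bigl(\eta_g(\tau/23)^{-1}\big|_{-1}M\bigr)\,\rho(M)^{-1}u=\frac{\ee_0}{\eta_g}+23\sum_\gamma\ee_\gamma\!\!\sum_{m/23\equiv Q(\gamma)}\!\!c(m)q^{m/23}.$$
\end{lem}

\pf The second equality follows from the choice of representatives. Let $D$ be the difference of the two sides of the first. Since $Q\geq22/23$ on $L^*\setminus\{0\}$, the component $D_0$ is holomorphic at $\infty$ and all $D_\gamma$ are $O(q^{-1/23})$. So $\sum_\gamma D_\gamma$ has weight $-1$ for $\Gamma^0(23)$, at most a simple pole at $\infty$, and no other pole. A nonzero form would have total order $-2$, so the sum vanishes. As $D_\gamma=D_{-\gamma}$ and different pairs $\pm\gamma$ have different exponents, $D=0$. \qed

Since $c(n-1)=P(n)$ for $n\leq22$, this gives $|S_n|=23\,P(n)$. It also gives $T_0=1$, because all $m_j(x)$ vanish on $S_0$.

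\subsection{The Borcherds product}

We use coordinates
$$\Omega=\begin{pmatrix}\tau'&z'\\ z'&\omega'\end{pmatrix}=23\begin{pmatrix}\tau&z\\ z&\omega\end{pmatrix},\qquad s=\e(\omega),$$
on the Siegel space $\H_2$. A {\it diagonal\/} is a translate of $\{z'=0\}$ under $\Sp_4(\Z)$. Let $a_1,b_1,a_2,b_2$ be the standard symplectic basis of $\Z^4$, and let $\alpha:\Z^4\to\Z/23$ be the coefficient of $a_1$. Let $\Gamma\subset\Sp_4(\Z)$ be the stabilizer of $\alpha$. It consists of the matrices with third column $\equiv(0,0,1,0)^t$ modulo $23$.

The action on $\ker(\alpha\bmod 23)/\langle b_1\rangle$ defines $\Gamma\to\SL_2(\F_{23})$, $M\mapsto\overline M$. Let $\iota:\SL_2(\Z)\to\Gamma$ be the action on $\langle a_2,b_2\rangle$. The stabilizer of $\{z'=0\}$ has two orbits on nonzero functionals modulo $23$. Hence $\Gamma$ has two orbits of diagonals, represented by $z'=0$ and $z'=1$. We consider the following conditions on a function $F$ with values in $\C[L^*/L]$:
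\begin{equation}\label{poles}
F=\frac{\theta_L(\omega')/\Delta(\omega')}{(2\pi iz')^2\,\eta_g(\tau)}+O(1),\qquad
F=\frac{\ee_0/\eta_g(\omega')}{(2\pi i(z'-1))^2\,\eta_g(\tau)}+O(1),
\end{equation}
along $z'=0$ and $z'=1$ respectively.

\begin{lem}\label{product}
There is a meromorphic function $F'$ on $\H_2$, holomorphic off the diagonals, which satisfies~(\ref{poles}) and $F'|_1M=\rho(\overline M)F'$ for $M\in\Gamma$. For $\gamma\neq0$,
$$F'_\gamma=\frac1{23\,\eta_g(\tau)\,\phi_{-2,1}(\tau,z)}\sum_{(n-1)/23\equiv Q(\gamma)}\Psi_n(g)\,s^{n-1}.$$
\end{lem}

\pf The function $\Phi(\tau,z,\omega)=s\,\eta_g\,\phi_{-2,1}/\sum_n\Psi_n(g)s^n$ is a Borcherds product of weight $-1$ for $\Gamma_0^{(2)}(23)$ on the lattice $U(23)\oplus U\oplus A_1$~\cite{WW}. The product is symmetric in $\tau$ and $\omega$, and it equals $(2\pi iz)^2\eta_g(\tau)\eta_g(\omega)+O(z^4)$. The Jacobi group and this symmetry generate $\Gamma^{(2)}_0(23)$~\cite[Lemma~1.1]{CG}, so the character of $\Phi$ is $\bigl(\frac{\det D}{23}\bigr)$.

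The components of the input form are $(\phi_1+22\phi_g)/23$, $(\phi_1-\phi_g)/23$, and the parts of $\phi_g|S$ with given exponents modulo $1$. One has $f_g=23(\frac1{12}+q^3+q^4+O(q^6))$ and $f_g|_2S=-f_g(\tau/23)/23$. Hence
$$\phi_g|S=1-(q^{3/23}+q^{4/23})(y-2+y^{-1})+O(q^{6/23}).$$
So the only positive coefficient of negative discriminant is the coefficient $2$ of $y^{\pm1}$ in the first component. By~\cite[Thm.~13.3]{Bo} the zeros of $\Phi$ lie on the surfaces
$$a\tau+bz+c\omega+d(z^2-\tau\omega)+e=0,\qquad b^2-4ac-4de=1,\quad 23\mid d,$$
with integral coefficients. In the coordinates $\Omega$ these are diagonals, and $z'=1$ is not among them.

Put $W(\Omega)=23^{-2}/\Phi(\tau,z,\omega)$. It is modular of weight $1$ for the matrices with upper right block divisible by $23$. The elements of $\Gamma$ of this kind are those with $\overline M$ lower triangular. Therefore
$$F'=\sum_{M\in\Gamma^0(23)\backslash\SL_2(\Z)}(W|_1\iota(M))\,\rho(M)^{-1}u$$
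is well defined and has the stated transformation law.

The term $M=S$ is a multiple of $\ee_0$, and the terms $M=T^j$ give the formula for $F'_\gamma$. The first condition in~(\ref{poles}) follows from Lemma~\ref{niemann}. Along $z'=1$ only the term $M=S$ has a pole. This term is invariant under $z'\mapsto z'+1$, because $W$ is invariant under ${\rm GL}_2(\Z)$. Its pole along $z'=0$ therefore gives the second condition. \qed

\subsection{Theta functions on cyclic covers}

Let $C$ be a curve of genus two with standard generators of its fundamental group and period matrix $\Omega$. Let $\pi:\widetilde C\to C$ be the \'etale cover defined by $\alpha$. The second handle of $C$ lifts to $23$ handles. So $H_1(\widetilde C)$ has a symplectic basis $\tilde a,\tilde b,a^{(i)},b^{(i)}$, $i\in\Z/23$, in which the deck group fixes $\tilde a$, $\tilde b$ and shifts $i$. The period matrix is
$$\widetilde\Omega=\begin{pmatrix}\tau&z\ \cdots\ z\\ (z\ \cdots\ z)^t&(w_{i-i'})\end{pmatrix},\qquad w_j=w_{-j},\qquad\sum_jw_j=\omega'.$$
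Put $\tau_r=\sum_jw_j\e(jr/23)\in\H$ and $u_j=\e(-w_j)$ for $1\leq r,j\leq11$. Define
\begin{equation}\label{prym}
\vartheta_\gamma=\sum_{x\in L+\gamma}\e\Bigl(\frac12\sum_{j\in\Z/23}w_j(x,\zeta^jx)\Bigr)=\sum_{x\in L+\gamma}\e(\omega'Q(x))\prod_{j=1}^{11}u_j^{Q(x-\zeta^jx)}.
\end{equation}
Let $\vartheta^A$ be the same sum over $A=\{x\in\Z^{23}\mid\sum x_i=0\}$, with $\zeta$ the cyclic shift. With $\nu=(-11,\dots,11)/23$ put
$$\Theta(\Omega)=\sum_{x\in A+\nu,\ x'\in A}\e\bigl(\tau'Q(x)+z'(x,x')+\omega'Q(x')\bigr),\qquad\delta=\vartheta^A/\Theta.$$
Let $\chi_{10}=\e(\omega')\Delta(\tau')\phi_{-2,1}(\tau',z')+\cdots$ be Igusa's cusp form, which vanishes only on the diagonals. On Teichm\"uller space we define
$$F=\frac1{\delta\,\chi_{10}}\sum_\gamma\vartheta_\gamma\,\ee_\gamma.$$

\begin{lem}\label{covariance}
The function $F$ is holomorphic. There is a character $\varepsilon$ of the group of mapping classes preserving $\alpha$ such that $F|_1M=\varepsilon(M)\rho(\overline M)F$.
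\end{lem}

\pf Let ${\cal O}=\Z[\e(1/23)]$, with real subring ${\cal O}^+$. The quotient of $H_1(\widetilde C)$ by the deck invariants is a free ${\cal O}$-module with basis $b^{(0)},a^{(0)}$, and the intersection form makes it a skew-hermitian hyperbolic plane. A lift of $M$ to $\widetilde C$ acts by a unitary matrix which reduces to $\overline M$ modulo the prime above $23$. Its determinant is thus a $23$rd root of unity. After composing with a deck transformation the determinant is $1$, and then the matrix lies in $\SL_2({\cal O}^+)$.

The $\tau_r$ are the $b^{(0)}$-periods of the normalized eigendifferentials, so they transform under the $11$ real conjugates of this matrix. Let $J=\prod_r(c_r\tau_r+d_r)$. As a function of $(\tau_r)$, the vector $(\vartheta_\gamma)$ is a Hilbert theta series, and it transforms by $J\rho(\overline M)$. For $S$ this is Poisson summation. For translations it follows from $(x,\zeta^jx)\equiv2Q(x)\pmod1$. These matrices generate $\SL_2({\cal O}^+)$~\cite{Va}.

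To treat $\delta$ we recall an identity of Fay~\cite[Ch.~IV]{F}. Let $\theta$ and $\tilde\theta$ be the Riemann theta functions of $C$ and $\widetilde C$. The theta characteristic belonging to $\tilde\theta$ is deck invariant, so it is a pullback. Letting $z'\to0$ shows that it is the pullback of the one belonging to $\theta$. Since $\pi_*{\cal O}_{\widetilde C}$ is the sum of the $23$ line bundles defined by the multiples of $\alpha$, the functions
$$\tilde\theta(\xi_1;\xi_2,\dots,\xi_2)\qquad\hbox{and}\qquad\prod_{j=-11}^{11}\theta\Bigl[{j/23\ \ 0\atop\ \ 0\ \ \ \ 0}\Bigr](\xi_1,\xi_2)$$
of $\xi\in\C^2$ have the same zeros. They have the same factors of automorphy, and the divisor of the second is reduced. So their ratio is a nonzero constant. Comparing constant Fourier coefficients identifies it with $\delta$. Thus $\delta$ is holomorphic and nowhere zero.

For real $\xi$ the numbers $(\det\Im\Omega)^{1/4}|\theta[\,\cdot\,](\xi)|$ depend only on the curve and the corresponding line bundle. Moreover $\det\Im\widetilde\Omega=23^{-1}\det\Im\Omega\,\prod_r(\Im\tau_r)^2$. Hence
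$$|\delta|\,(\det\Im\Omega)^{-11/2}\prod_r(\Im\tau_r)^{1/2}$$
depends only on $(C,\alpha)$. So $\delta$ transforms by $J\det(C\Omega+D)^{-11}$ times a constant of modulus one. The lemma follows. \qed

\begin{lem}\label{degeneration}
The function $F$ descends to the complement of the diagonals in $\H_2$ and satisfies~(\ref{poles}). For $n$ as in Theorem~\ref{identity},
$$F_{\pm\gamma_n}=\frac{T_n\,s^{n-1}}{23\,\eta_g(\tau)\,\phi_{-2,1}(\tau,z)}+O(s^{n+22}).$$
\end{lem}

\pf The triple product identity gives
$$\Theta_1:=\sum_{x\in A+\nu}\e(\tau'Q(x))=\frac{\eta(\tau')^{23}}{\eta(\tau)},\qquad
\Theta_2:=\sum_{x\in A}\e\bigl((\nu,x)+\omega'Q(x)\bigr)=\frac{\eta(\omega')^{23}}{\eta(23\omega')}.$$

Let $\omega'\to i\infty$. Then $\widetilde C$ tends to $\C/(\Z+\tau\Z)$ with $i/23$ glued to $z+i/23$ for all $i$. The $u_j$ are holomorphic in $\e(\omega')$, and their limits are the cross-ratios $\psi(j/23)$~\cite[Ch.~III]{F}. Also $1/\delta\to\Theta_1$. Comparing divisors and values at $z=0$ gives
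$$\prod_{j=1}^{11}\psi(j/23)^2=\frac{\phi_{-2,1}(\tau',z')}{23^2\,\phi_{-2,1}(\tau,z)}.$$
Inserting this in~(\ref{prym}) gives the stated expansion.

Near $z'=0$ the vanishing cycles on $\widetilde C$ are homologous to zero. So $\widetilde\Omega$ extends holomorphically, with $u_j=1$ on $z'=0$. There $\vartheta_\gamma=\theta_{L+\gamma}(\omega')$ and $1/\delta=\Theta_1$. Since $\chi_{10}=(2\pi iz')^2\Delta(\tau')\Delta(\omega')+O(z'^4)$, we get the double pole in~(\ref{poles}). By Lemma~\ref{covariance} for $\iota(-1)$, $F$ is even or odd in $z'$. So it is even and has no simple pole.

Now keep $\Im\omega'$ large and move $z'$ to $1+t$ with $t$ small. The vanishing cycles on $\widetilde C$ at $t=0$ are the differences $a^{(i)}-a^{(i+1)}$. Hence each $u_j$ is a power of $t$ times a unit. The limit $\psi(j/23)$ shows that the exponent is $1$ for $j=1$ and $0$ otherwise. By~(\ref{noroots}),
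$$\textstyle\sum_\gamma\vartheta_\gamma\ee_\gamma=\ee_0+O(t^2).$$
Likewise $\vartheta^A=1+O(t^2)$, because $(1-\zeta)A$ contains no root. Next, $\Theta=\Theta_1\Theta_2+O(t^2)$. Indeed, the linear term contains the vector $\sum_{x\in A}x\,\e((\nu,x)+\omega'Q(x))$, which is $\zeta$-invariant and hence zero. Finally $\chi_{10}$ is periodic in $z'$. This gives the second condition in~(\ref{poles}).

In particular $F$ is single valued around both diagonals. The quotient of Teichm\"uller space by the Torelli group is the complement of the diagonals in the simply connected space $\H_2$. So the Torelli group is generated by conjugates of the two loops just considered under mapping classes preserving $\alpha$. The character $\varepsilon$ is trivial on these, and $F$ descends. \qed

\subsection{Comparison of the two forms}

The next lemma uses the method of Skoruppa~\cite{Sk}.

\begin{lem}\label{weightone}
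If $m>0$ and $\bigl(\frac m{23}\bigr)=-1$, then every holomorphic Jacobi form of weight one and index $m$ for $\Gamma_1(23)$ vanishes.
\end{lem}

\pf The theta components of such a form have weight $1/2$, so they are combinations of unary theta series~\cite{SS}. The form is therefore a finite sum of theta series of binary spaces $V$ with quadratic forms $mx_1^2+dx_2^2$. Each is attached to a Schwartz function $f$ on the finite adelic points of $V$. By averaging over $\Gamma_1(23)$ we may assume that each $f$ is fixed by $\SL_2(\Z_\ell)$, in the Weil representation, for all $\ell\neq23$.

Suppose $f\neq0$, and let $V_\ell$ be anisotropic for some $\ell\neq23$. The vectors with integral value form a lattice $V_0\subset V_\ell$. Both $f$ and its Fourier transform at $\ell$ are supported on $V_0$, so $V_0^*\subset V_0$. Thus $V_0$ is the norm form of the unramified quadratic extension, and it represents only elements of even valuation. If $V_\ell$ is isotropic, then $\ell$ splits in $\Q(\sqrt{-md})$. Hence this field is unramified outside $23$ and equals $\Q(\sqrt{-23})$. But some prime inert in this field divides $m$ to an odd power, and $V$ represents $m$. This is a contradiction. \qed

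\noindent{\bf Proof of Theorem~\ref{identity}:} We first show that $\varepsilon=1$. The functions $F$ and $F'$ have the same nonzero polar part along $z'=0$, so $\varepsilon$ is trivial on $\iota(\SL_2(\Z))$. They have the same nonzero coefficient of $s^{-1}$, since $T_0=1=\Psi_0$. So $\varepsilon$ is trivial on the stabilizer of $a_2$.

These two groups generate $\Gamma$. To see this, write a vector of the orbit $\Gamma a_2$ as $w=w_1+w_2$ with $w_i\in\langle a_i,b_i\rangle$. Then $\alpha(w_1)=0$ and $23\nmid w_2$. For $v\in\langle a_1,b_1\rangle$ with $\alpha(v)=0$, the stabilizer of $a_2$ contains
$$E_v:w\mapsto w+(w\cdot a_2)v+(w\cdot v)a_2.$$
Use $\iota$ to make $w_2$ a multiple of $b_2$. Choose $v\equiv0\pmod{23}$ such that $w_1\cdot v$ is $23$ times the content of $w_1$. After applying $E_v$ the component $w_2$ is primitive, and we can arrange $w_2=b_2$. One of $E_{\pm w_1}$ now removes $w_1$, and $\iota$ moves $b_2$ to $a_2$.

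So $F-F'$ has weight one for $\Gamma$. By~(\ref{poles}) it is holomorphic on $\H_2$. By the Koecher principle its Fourier-Jacobi coefficients are holomorphic Jacobi forms. For $n>0$ this applies to $(T_n-\Psi_n(g))/(\eta_g\phi_{-2,1})$, which has weight one and index $n-1$ for $\Gamma_1(23)$ in the variables $(\tau,z)$. It vanishes by Lemma~\ref{weightone}. \qed

\section{The elliptic genus and Mathieu Moonshine}\label{moonshine}

\subsection{A fourfold in characteristic $23$}

We need the following fact over $\C$. This comparison is the subject of the last section of~\cite{HM}. We include a verification based on the fixed point data determined in~\cite[\S4]{HM}.

\begin{prop}\label{complex}
Let $g$ be a symplectic automorphism of finite order $m$ of a complex manifold $Y$ of type $K3^{[2]}$. Assume that it acts on $H^2(Y,\Q)\oplus\Q$ with the characteristic polynomial of an element of $M_{23}$. Then $\Ell(g;Y)=\Psi_2(g)$.
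\end{prop}

\pf By~(\ref{second}),
\begin{equation}\label{psi2}
2\Psi_2(g)=\phi_g^2+\phi_{g^2}(2\tau,2z)+\phi_g(\tfrac\tau2,z)+\phi_g(\tfrac{\tau+1}2,z).
\end{equation}
The case $m=1$ is in~\cite{BL}.

For $3\leq m\leq8$ the fixed point data are those of an automorphism induced from a K3 surface. On that surface $\phi_g=\sum\psi(u)$, summed over the fixed points~\cite{CH}. On the Hilbert scheme, a pair of distinct fixed points contributes $\psi(u)\psi(u')$. An orbit of length two contributes $\psi(u)\psi(u+\frac12)=\psi(2u;2\tau,2z)$. Each of the two nonreduced fixed subschemes at a fixed point contributes $\psi(u)\psi(2u)$. The claim thus reduces to
$$4\psi(u)\psi(2u)=\psi(u)^2+\psi(2u;2\tau,2z)+\psi(u;\tfrac\tau2,z)+\psi(u;\tfrac{\tau+1}2,z),$$
which is the formula of~\cite{Wa} for two points in $\C^2$.

For $m=2$ the fixed locus is a K3 surface and $28$ points. For $m=11$, $14$, $15$ it is finite, with the weights $(u_1,u_2)$ listed in Table~\ref{check}. In these four cases both sides are weak Jacobi forms of index $2$ for $\Gamma_0(m)$, and they agree at $z=0$. Their difference is therefore $\phi_{-2,1}(h_2\phi_{0,1}+h_4\phi_{-2,1})$ with $h_i\in M_i(\Gamma_0(m))$. With $t=y-2+y^{-1}$, its expansion at any cusp is $12h_2t+(h_2+h_4)t^2$ modulo $q$. At $\infty$ the coefficient of $q^0t^2$ is $3$ on both sides.

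At the cusp $0$ put $\xi=q^{1/m}$. For $m=2$ both sides begin with $52+2t$, which gives $h_2=h_4=0$. In the other cases, modulo $q$, the function $\psi(a/m)$ becomes $1-t\sum_{i\geq1}i(\xi^{ai}+\xi^{(m-a)i})$. The form $\phi_g$ becomes $e(g)-tB(\xi)$, where $B=\sum B_i\xi^i$ is read off from~\cite{CD}. The first two terms of~(\ref{psi2}) contribute
$$\tfrac12(e(g)-tB)^2+\tfrac12\bigl(e(g)-(t^2+4t)B(\xi^2)\bigr)$$
to $\Psi_2$. To the order needed, the last two contribute $e(g)-t\sum B_{2i}\xi^i$ for odd $m$, and $2-t(\xi+2\xi^2+2\xi^3+4\xi^4)+t^2\xi^7$ for $m=14$. Both sides then have the coefficients shown in Table~\ref{check}.

A nonzero form of weight $i$ has $i$ zeros on $X_0(11)$ and $2i$ zeros on $X_0(14)$ or $X_0(15)$. Hence $h_2=0$. Counting also the zero at $\infty$, we get $h_4=0$. \qed

\begin{table}\caption{Fixed points and expansions at the cusp $0$}\label{check}
{\small
$$\begin{array}{c|c|c|c|c}
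m&m\,(u_1,u_2)&B_1,\dots,B_8&-t:\ \xi^1,\dots,\xi^4&t^2\\ \hline
11&(a,3a),\ 1\leq a\leq5&0,2,2,2,2,4,4,6&2,6,8,14&\xi^4+O(\xi^5)\\
14&(1,4),(3,2),(5,6)&0,1,2,1,2,2,2,3&1,3,4,7&2\xi^5+2\xi^6+5\xi^7+O(\xi^8)\\
15&(1,4),(2,7)&0,1,1,2,1,2,2,3&1,3,3,7&\xi^5+2\xi^6+3\xi^7+O(\xi^8)
\end{array}$$}
\end{table}

Take $p=23$, $b=x_1^2+x_1x_2+6x_2^2$ and $b(v)=1$ in Theorem~\ref{m23}. Let $Y=M_\sigma(v)$.

\begin{thm}\label{fourfold}
One has $\Ell(g;Y)=\Psi_2(g)$ for every $g\in M_{23}$ of order different from $23$. Equivalently, in each degree $\Ell(Y)$ is the reduction of ${\cal H}^{[2]}$ in the Grothendieck group of $kM_{23}$-modules.
\end{thm}

\pf We lift the pair $(Y,g)$ to characteristic zero. The group as a whole does not lift.

By Lemma~\ref{moduli}, $Y$ is a moduli space of $\mu_H$-stable bundles, of some rank $r$. Twist them by a large multiple of $H$ plus a suitable divisor. We may then take $H=c_1$ and assume $23\nmid c_1^2$; note that $c_1^2\equiv2\pmod{23}$ if $23\mid r$. Now $(X,c_1)$ lifts to the Witt ring $W(k)$, and so does $Y$. The integral cohomology of $K3^{[2]}$ has no torsion~\cite{Ma2}. By~\cite{DI,FM}, $Y$ has the Hodge numbers of $K3^{[2]}$. In particular $H^0(T_Y)=H^2(T_Y)=0$, so the deformation space ${\rm Def}(Y)$ is smooth over $W(k)$. The fixed locus of $g$ in it is also smooth over $W(k)$, since the order of $g$ is prime to $23$.

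The element $g$ has at least four cycles. Its fixed lattice in $\Lambda_G\otimes\Z_{23}$, where $G=M_{23}$, is therefore an orthogonal summand of rank at least two. Its determinant divides $23$, so it contains a vector whose square is a unit. Adding a large multiple of $23$ times an invariant ample class, we find an invariant $w\in v^\perp$ with $23\nmid w^2$ whose determinant line bundle ${\cal L}$ is ample. Then ${\cal L}^4=3(w^2)^2$ is nonzero in $k$.

Let $\kappa$ be the $2$-form and $\lambda\in H^1(\Omega_Y^1)$ the class of ${\cal L}$. Let $\xi\in H^1(T_Y)^g$ be defined by $\xi\lrcorner\kappa=\lambda$. Contraction with $\xi$ is a derivation of Hodge cohomology, and $\kappa\lambda^3=0$ for degree reasons. So $\lambda^4\neq0$ forces $\xi\lrcorner\lambda\neq0$. Thus the divisor ${\rm Def}(Y,{\cal L})$ is smooth over $W(k)$ and transversal to the fixed locus of $g$. This gives a projective lift of $(Y,g)$ to $W(k)$.

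The generic fibre of ${\rm Def}(Y,{\cal L})$ is connected. It contains a moduli space of sheaves, obtained by lifting $X$ together with $c_1$ and $c_1(w)$. So our lift is of type $K3^{[2]}$, and $g$ acts on it symplectically. The Brauer character on the special fibre is the ordinary character on the generic fibre. Now apply Lemma~\ref{trace} and Proposition~\ref{complex}. \qed

\subsection{The elements of order $23$}

Take $p=5$ and $b=2x_1^2+x_1x_2+3x_2^2$ in Theorem~\ref{m23}. The form $b$ primitively represents $2$, $3$ and $4$. We get vectors $v_n$ and $M_{23}$-varieties $M^{(n)}=M_\sigma(v_n)$ for $n=11$, $16$, $21$.

\begin{thm}\label{order23}
An element $g\in M_{23}$ of order $23$ has exactly $P(n)$ fixed points on $M^{(n)}$, and $\Ell(g;M^{(n)})=\Psi_n(g)$.
\end{thm}

As in~\cite{BO}, we describe fixed points by equivariant objects. Let $G=\langle g\rangle$. The obstruction to a coherent action of $G$ on the dg category ${\rm Perf}(X)$ lies in $H^3(G,k^\times)\cong\Z/23$. It is invariant under the normalizer $23{:}11$, which acts on this group without nonzero fixed vectors. So it vanishes, and we fix such an action. Every invariant stable object has $23$ linearizations.

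Write $\zeta=\e(1/23)$ and ${\cal O}=\Z[\zeta]$. For equivariant objects let $h(E,E')\in{\cal O}$ be the Brauer trace of $g$ on $\sum(-1)^i\Ext^i(E,E')$. Serre duality is equivariant, so $h$ is hermitian.

\begin{lem}\label{rankone}
If $E_0$ is equivariant with Mukai vector $v=v_{11}$, then
$$h(E_0,E_0)\,h(E,E')=h(E,E_0)\,h(E_0,E').$$
\end{lem}

\pf Since $v^2=20$, we have $N\otimes\Z_{23}=\Z_{23}v\oplus(v^\perp\otimes\Z_{23})$. The second summand is unimodular and rationally the regular representation. As a module it is thus $\Z_{23}[G]$ or $\Z_{23}\oplus\Z_{23}[\zeta]$. The latter would make the coinvariant lattice unimodular at $23$, which it is not. So the second summand is free. Choose an object $E_1$ whose Mukai vector generates it.

The objects $E_0$ and $g^iE_1$ define a $G$-equivariant functor
$${\rm Perf}(k)\oplus\bigoplus_G{\rm Perf}(k)\longrightarrow{\rm Perf}(X).$$
Consider $K(1)$-local $K$-theory at the prime $23$. By Thomason's descent theorem~\cite{Th}, for $X$ it is $N\otimes\Z_{23}$ in even degrees and zero in odd degrees. Here we use that $X$ is supersingular. So our functor induces an equivalence on this theory.

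By~\cite[Thm.~C]{CMNN}, the theory commutes with homotopy fixed points for a $23$-group acting on a category in which $23$ is invertible. Hence the functor also induces an equivalence for the categories of equivariant objects. In this theory we can therefore write
$$[E']=a[E_0]+a'\,[\textstyle\bigoplus_ig^iE_1],\qquad a\in R(G)\otimes\Z_{23},\quad a'\in\Z_{23}.$$
Apply ${\rm RHom}(E,-)$, which takes values in $R(G)\otimes\Z_{23}$, and evaluate at $g$. The induced object contributes zero. So $h(E,E')=a(g)h(E,E_0)$ with $a$ independent of $E$, and the lemma follows. \qed

\noindent{\bf Proof of Theorem~\ref{order23}:} Since $g$ is tame, its fixed locus on $M^{(n)}$ is smooth, and its Euler characteristic is the trace of $g$ on cohomology. By Lemma~\ref{trace} this is $P(n)$.

As $P(11)=56$ is prime to $11$, the group $23{:}11$ fixes a point $E_0$ of $M^{(11)}$. The tangent space there has dimension $22$, and $g$ acts on it nontrivially. The eigenvalues are stable under inversion and under the element of order $11$. So each $\zeta^j\neq1$ occurs once, and $h(E_0,E_0)=2+1=3$.

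Put $x(E)=h(E_0,E)/3\in\Q(\zeta)$, and give $\Q(\zeta)$ the positive definite form $(x,x')=\frac3{23}{\rm Tr}(\bar xx')$. By Lemma~\ref{rankone} we have $h(E,E')=3\,\overline{x(E)}\,x(E')$. Averaging over $G$ gives
\begin{equation}\label{euler}
\sum_i(-1)^i\dim\Ext^i(E,E')^G=(x(E),x(E'))-\frac{(v(E),v(E'))}{23}.
\end{equation}
Changing the linearization of $E$ multiplies $x(E)$ by a power of $\zeta$.

Let $L'$ be the image under $x$ of the equivariant $K$-classes with Mukai vector zero. It is a fractional ideal containing $1-\zeta$. By~(\ref{euler}) it is an integral lattice, and every $x(E)$ lies in its dual. Write $L'=(1-\zeta){\mathfrak a}$ with ${\mathfrak a}\supset{\cal O}$. The inverse different is $\frac{1-\zeta}{23}{\cal O}$, so integrality means $3(1-\zeta){\mathfrak a}\bar{\mathfrak a}\subset{\cal O}$. The prime $3$ has order $11$ modulo $23$, so $3{\cal O}={\mathfrak q}\bar{\mathfrak q}$ with ${\mathfrak q}$ prime. After naming ${\mathfrak q}$ suitably, ${\mathfrak a}$ is ${\cal O}$ or ${\mathfrak q}^{-1}$.

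Put $L=(1-\zeta){\mathfrak q}^{-1}$, so that $L^*={\mathfrak q}^{-1}$ and $\det L=23$. The lattice $L$ is even, since it contains the even lattice $(1-\zeta){\cal O}\cong A_{22}(3)$ with odd index. If it had a root, the orbit of that root would generate a root system of rank $22$ with an automorphism of order $23$, namely $A_{22}$. Comparing determinants would give $L\cong A_{22}$, and ${\mathfrak q}$ would be principal. But the norm of ${\mathfrak q}$ to $\Q(\sqrt{-23})$ is the $11$th power of a prime above $3$, whose class has order $3$. So $L$ has no roots, and Section~\ref{theta} applies to it.

Let $E$ be a linearized fixed point of $M^{(n)}$. Suppose that $x=x(E)$ lies in $L^*$, as it does for $n=11$ because then $x\in1+L'$. By~(\ref{euler}),
$$Q(x)=1+\frac{n-1}{23}-\frac12\dim\Ext^1(E,E)^G.$$
The dimension is even, $x\neq0$, and $Q\geq22/23$ on nonzero vectors of $L^*$. So the fixed point is isolated. All these $x$ lie in a single coset of $L$, and we choose the sign of $\gamma_n$ so that $x\in S_n$.

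If two linearized fixed points have the same $x$, then~(\ref{euler}) equals $2$. By Serre duality there is then a nonzero equivariant map between them in one direction, and stability makes it an isomorphism. There are $23\,P(n)$ linearized fixed points, so by Theorem~\ref{identity} they correspond bijectively to $S_n$.

This settles the case $n=11$. It also shows that $L'=L$, because $1+(1-\zeta){\cal O}$ contains only $23$ vectors of the length in question. So $x(E)\in L^*$ for $n=16$ and $21$ too.

Finally, apply~(\ref{euler}) to two linearizations of one fixed point $E$. For $23\nmid j$ the eigenvalue $\zeta^j$ occurs in the tangent space $\Ext^1(E,E)$ with multiplicity
$$\frac{2(n-1)}{23}-(x,\zeta^jx)=m_j(x).$$
The Lefschetz formula gives $\Ell(g;M^{(n)})=T_n$, and $T_n=\Psi_n(g)$ by Theorem~\ref{identity}. \qed

\begin{rem}\label{limits}
\begin{enumerate}
\item Let $S$ be any projective K3 surface over an algebraically closed field. A finite group of autoequivalences preserves a decomposition of the real Mukai lattice into a positive plane and a negative space of dimension at most $22$. The complement of the Mukai lattice in $\ell$-adic cohomology has dimension at most $21$. The smallest nontrivial representation of $M_{24}$ has dimension $23$. So any action of $M_{24}$ on $D^b(S)$ is trivial on cohomology. The group $M_{23}$ fits because the Mukai lattice of a supersingular surface has a negative part of dimension $22$, rather than at most $20$.

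\item The modules $\Ell(M)$ are virtual, and the classes of order $23$ are treated on a different variety from the others. We expect $\Ell(g;M)=\Psi_n(g)$ for all varieties of Theorem~\ref{m23} and all $g$ of order prime to $p$, but we have proved only the cases stated. For $p=17$ and $n=18$ this would exhibit the ordinary character of ${\cal H}^{[18]}$ restricted to $M_{23}$ on a single variety.
\end{enumerate}
\end{rem}

\end{document}
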